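\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{{\mathcal A}}

\begin{document}
\title{How large can the canonical-grandcanonical in-equivalence be in Fermi systems?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
I determine how much fixing the particle number $N$ can change the chemical
potential and the Fermi distribution of interacting lattice fermions with
finite-range forces, in dimension $d\ge2$. At any positive temperature both
corrections are at most of order $N^{-1/(2d)}$. The proof needs neither
translation invariance nor decay of correlations, and it covers phase
coexistence. An explicit model attains this order at low temperatures.
A correction that survives as $N\to\infty$ requires a temperature of order
$1/\log N$ or less, and this scale is also optimal.
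\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Consider fermions in the box $\Lambda=\{1,\dots,L\}^d$, $d\ge2$, with open or
periodic boundaries. Each site carries $g$ orbitals, so there are $M=gL^d$
annihilation operators $c_j$. The Hamiltonian is
\begin{equation}\label{H}
H=\sum_X h_X,\qquad \sum_{X\ni x}\|h_X\|\le J\quad\text{for every site }x .
\end{equation}
Here $X$ runs over sets of sites of diameter at most $r$. Each $h_X$ is
self-adjoint, is built from the orbitals in $X$, and commutes with the particle
number $\hat N$. This class contains the Hubbard models, with any bounded
disorder, and the ideal gases with bounded spectrum.

Let $\beta=1/k_BT$ and $\hbar=1$. The canonical partition function for $n$
particles is $Z_n=e^{-\beta F_n}$, and $\av{\cdot}_n$ is the canonical average.
The canonical chemical potential is $\mu_n=F_{n+1}-F_n$. I fix a particle
number $N$ and denote by $\mu$ the grandcanonical chemical potential that gives
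mean particle number $N$ in the same box.

To define the Fermi distribution in the presence of interactions, take any
normalized orbital, $c=\sum_ju_jc_j$ with $\sum_j|u_j|^2=1$. It may be localized
or extended. Decompose its time evolution as
$c(t)=e^{iHt}ce^{-iHt}=\sum_\omega e^{-i\omega t}c_\omega$, and put
\begin{equation}
\nu_n^-(\omega)=\av{c_\omega^\dagger c_\omega}_n,\qquad
\nu_n^+(\omega)=\av{c_\omega c_\omega^\dagger}_n,\qquad
\cA_n=\nu_n^-+\nu_n^+ .
\end{equation}
The spectral function $\cA_n$ has total weight one, and $\nu_n^-$ is its
occupied part. In the grandcanonical ensemble the occupied fraction at energy
$\omega$ is exactly $f(\omega)=[e^{\beta(\omega-\mu)}+1]^{-1}$. The canonical
correction is therefore measured by
\begin{equation}\label{Phi}
\Phi_N(t)=\sum_\omega e^{-i\omega t}
\left[\nu_N^-(\omega)-f(\omega)\cA_N(\omega)\right].
\end{equation}
For a level $\epsilon$ of an ideal gas, $\Phi_N(0)=\av{c^\dagger c}_N-f(\epsilon)$.

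Anghel \cite{anghel} argued that, in an ideal gas with constant density of
states, a ``Fermi condensate'' shifts the canonical chemical potential by about
$k_BT/N$ and modifies the Fermi distribution. He concluded that the two
ensembles are not equivalent. The statistics of this condensate were later found
to be nearly the same in both ensembles \cite{afg}, and exact canonical
occupation numbers of ideal gases are given in Refs.~\cite{sm,kash,byd}. For
interacting fermions, corrections of order $1/N$ have been expressed through a
susceptibility \cite{wap}.

The rigorous results for interacting quantum lattice systems mostly concern the
analogous constraint on the energy. Those of Refs.~\cite{lima,mamw} assume
translation invariance and a single phase, and give no rate. Those of
Refs.~\cite{bc,tasaki} give rates under assumptions that exclude phase
coexistence. The infinite-volume theories of the chemical potential
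\cite{ahkt,georgii} give no rates. At coexistence the correction is known to
exceed $1/N$: droplet formation in a classical lattice gas produces a shift of
order $N^{-1/(d+1)}$, proved for the planar Ising model \cite{bck}. I know of no
earlier rate that holds for all systems (\ref{H}) at all temperatures.

I prove the following three statements.

\medskip\noindent
{\bf (A) Upper bounds.} {\em Let $\rho>0$. There is a constant $C$, depending
only on $d,g,r,\rho$, such that for every Hamiltonian (\ref{H}), every
$\beta>0$, every $N$ with $\rho\le N/M\le1-\rho$, and every orbital and time,}
\begin{eqnarray}
\beta|\mu_N-\mu|&\le& e^{C(1+\beta J)}\,L^{-1/2},\label{A1}\\
|\Phi_N(t)|&\le& e^{C(1+\beta J)}\,(1+J|t|)^d\,L^{-1/2}.\label{A2}
\end{eqnarray}

\noindent
{\bf (B) The power of $L$ is optimal.} {\em For each $d\ge2$ there is a
Hamiltonian (\ref{H}), with terms independent of $L$, that has the following
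property at every sufficiently large $\beta$. There is $\kappa>0$ such that, for
all large even $L$, one has $\beta|\mu_N-\mu|\ge\kappa L^{-1/2}$ for some $N$, and
$|\Phi_{N'}(0)|\ge\kappa L^{-1/2}$ for some $N'$ and some orbital. Both $N/M$ and
$N'/M$ tend to $1/2$.}

\medskip\noindent
{\bf (C) The temperature scale is optimal.} {\em By (A), the corrections vanish
as $L\to\infty$ whenever $\beta J\le(\log L)/4C$. There is an ideal gas of the
form (\ref{H}) for which $\mu_N-\mu\ge J/2$ whenever $\beta J\ge2d\log L$.}

\medskip
Since $L^{-1/2}$ is of order $N^{-1/(2d)}$, the largest correction exceeds even
the droplet shift.

Section~\ref{ideal} treats the gas of Ref.~\cite{anghel}. In Section~\ref{gc} I
bound from below the grandcanonical probability of finding exactly $N$
particles. Section~\ref{fug} constructs an operator that relates the canonical
ensembles with $n$ and $n+1$ particles. These two tools give (A) in
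Section~\ref{can}. Section~\ref{worst} proves (B) and (C), and the conclusions
follow.

\section{Ideal gas with constant density of states}\label{ideal}

Take the levels $0,1/\sigma,2/\sigma,\dots$ and put $q=e^{-\beta/\sigma}$. The
canonical partition function is the classical product
$Z_N=q^{N(N-1)/2}\prod_{k=1}^N(1-q^k)^{-1}$. With $\epsilon_F=N/\sigma$ it gives,
at all temperatures,
\begin{equation}
\beta(\epsilon_F-\mu_N)=-\log\left(1-q^{N+1}\right).
\end{equation}
For $\beta\epsilon_F\gg1$ this is exponentially small, and there is no term
$1/N$. That term arises in Ref.~\cite{anghel} because the fermionic chemical
potential is tied there to the {\em grandcanonical} chemical potential of a
condensed Bose gas. So the Fermi condensate does not produce the proposed shift.
The rest of the paper finds how large a shift can be produced by any mechanism.

\section{Grandcanonical Fermi system}\label{gc}

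In Sections~\ref{gc}--\ref{can} I set $J=1$. The letter $C$ denotes constants
that depend only on $d,g,r,\rho$, and $K$ denotes constants of the form
$e^{C(1+\beta)}$. Both may change from line to line. I write
$\Delta a_n=a_{n+1}-a_n$, and
\begin{equation}
z=e^{\beta\mu},\qquad \Xi=\sum_nz^nZ_n,\qquad p_n=\frac{z^nZ_n}{\Xi},\qquad
G_n=\log\frac{\max_mp_m}{p_n}\ge0 .
\end{equation}
Then $\Delta G_n=\beta(\mu_n-\mu)$.

I begin with two crude bounds. Since $\|H\|\le M$, we have
$|\log\Xi-M\log(1+z)|\le\beta M$ for every value of the chemical potential. The
convex function $\log\Xi-\beta\mu N$ is minimal at the chosen $\mu$, and
$\log(1+z)-\beta\mu N/M\ge\rho\beta|\mu|$. Comparison with the value at zero
gives
\begin{equation}\label{mubound}
\beta|\mu|\le(\log2+2\beta)/\rho .
\end{equation}

Next let $\psi$ be a normalized $n$-particle eigenvector of energy $E$, and let
$\phi_j=c_j^\dagger\psi$. Then $\sum_j\|\phi_j\|^2=M-n$. Also
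$\sum_j\av{\phi_j,(H-E)\phi_j}\le2M$, because $\|[H,c_j^\dagger]\|\le2$.
Jensen's inequality gives
\[
\sum_j\av{\phi_j,e^{-\beta H}\phi_j}\ge(M-n)\,e^{-\beta E-2\beta M/(M-n)} .
\]
Summed over an eigenbasis, the left side equals $(n+1)Z_{n+1}$. The same
argument, with $c_j$ acting on $(n+1)$-particle states, gives
$(M-n)Z_n\ge(n+1)e^{-2\beta M/(n+1)}Z_{n+1}$. Together with (\ref{mubound}),
\begin{equation}\label{crude}
K^{-1}\le p_{n+1}/p_n\le K\qquad\text{for }\rho/2\le n/M\le1-\rho/2 .
\end{equation}
We also have $|\Phi_N(t)|\le2$. Hence (A) is trivial for $L\le K$, and from now
on I may assume that $L$ exceeds any given constant of type $K$.

The main estimate of this section is
\begin{equation}\label{surface}
G_N\le C(1+\beta)L^{d-1}.
\end{equation}
For a rectangular box $\Gamma\subset\Lambda$, define $G^\Gamma_n$ like $G_n$,
with the same $z$ and with the Hamiltonian $\sum_{X\subset\Gamma}h_X$. Let $\ell$
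be the longest side of $\Gamma$. Cut this side as evenly as possible, to obtain
two boxes $\Gamma_1$ and $\Gamma_2$. The terms that cross the cut have total norm
at most $C\ell^{d-1}$. Therefore $Z_n^\Gamma$ lies within a factor
$e^{\pm C\beta\ell^{d-1}}$ of $\sum_{k+l=n}Z_k^{\Gamma_1}Z_l^{\Gamma_2}$. This
sum has at most $g\ell^d+1\le e^{C\ell^{d-1}}$ terms, so
\begin{equation}\label{split}
\Big|G^\Gamma_n-\min_{k+l=n}\big(G_k^{\Gamma_1}+G_l^{\Gamma_2}\big)\Big|
\le e_\Gamma\equiv C(1+\beta)\ell^{d-1}.
\end{equation}

I claim that, whenever $n_-\le n\le n_+$,
\begin{equation}\label{quasi}
G_n^\Gamma\le G_{n_-}^\Gamma+G_{n_+}^\Gamma+E_\Gamma ,
\end{equation}
where $E_\Gamma=2\beta$ for a single site and
$E_\Gamma=3e_\Gamma+\max(E_{\Gamma_1},E_{\Gamma_2})$ otherwise. For a single
site, $\log(z^nZ^\Gamma_n)$ is within $\beta$ of the concave function
$\beta\mu n+\log\binom gn$, and the claim follows.

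For a larger box, choose minimizing decompositions $n_\pm=k_\pm+l_\pm$ in
(\ref{split}). If $n\le k_++l_-$, then $k_-\le n-l_-\le k_+$. By (\ref{split})
and induction,
\[
G_n^\Gamma\le G^{\Gamma_1}_{n-l_-}+G^{\Gamma_2}_{l_-}+e_\Gamma
\le G^{\Gamma_1}_{k_-}+G^{\Gamma_2}_{l_-}+G^{\Gamma_1}_{k_+}+E_{\Gamma_1}+e_\Gamma
\le G_{n_-}^\Gamma+G_{n_+}^\Gamma+E_{\Gamma_1}+3e_\Gamma .
\]
The last step uses $G^{\Gamma_2}_{l_+}\ge0$. If $n>k_++l_-$, then
$l_-\le n-k_+\le l_+$. One then keeps $k_+$ particles in $\Gamma_1$ and applies
the induction hypothesis to $\Gamma_2$. This proves (\ref{quasi}).

After $d$ successive cuts the longest side is at most
$\lceil\ell/2\rceil\le2\ell/3$. Summing a geometric series gives
$E_\Lambda\le C(1+\beta)L^{d-1}$. Finally, the distribution $p_n$ has the integer
mean $N$. By Markov's inequality for $n$ and for $M-n$, each of the events
$n\le N$ and $n\ge N$ has probability at least $1/(M+1)$. Thus there are
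$n_-\le N\le n_+$ with $G_{n_\pm}\le2\log(M+1)$, and (\ref{quasi}) gives
(\ref{surface}).

\section{The fugacity operator}\label{fug}

In a classical gas, the ratio $Z_{n+1}/Z_n$ is the average of Widom's insertion
observable \cite{widom}. The direct quantum analogue contains
$e^{\beta H}c_je^{-\beta H}$, whose norm is not controlled at low temperatures. I
avoid this difficulty by averaging $c_j$ over real time. Such filters are a
standard tool \cite{hastings,ckg}.

Let $\chi_\alpha$, $\alpha=1,\dots,2M$, be the Majorana operators
$c_j+c_j^\dagger$ and $i(c_j^\dagger-c_j)$. For an operator $O$ of definite
fermion parity, let $[O,\chi\}$ be the commutator if $O$ is even and the
anticommutator if $O$ is odd. Define
\begin{equation}
D(O)=\sum_\alpha\|[O,\chi_\alpha\}\|,\qquad \|O\|_*=\|O\|+D(O).
\end{equation}
This norm is invariant under taking adjoints. By the Leibniz rule,
$D(OO')\le D(O)\|O'\|+\|O\|D(O')$, so it is also submultiplicative. For even
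invertible $O$ we have $D(O^{-1})\le\|O^{-1}\|^2D(O)$. Note that $D(c_j)=2$.

I need two forms of the Lieb--Robinson bound \cite{lr}:
\begin{eqnarray}
D(O(t))&\le& e^{C|t|}D(O),\label{LR1}\\
D(O(t))&\le& C(1+|t|)^d\|O\|\quad\text{if $O$ is supported within distance $r$ of
a site $x$}.\label{LR2}
\end{eqnarray}
To prove them, let $H_\alpha$ be the sum of the terms $h_X$ whose set $X$
contains the site of $\chi_\alpha$. The operator
$W_\alpha(t)=[O,\chi_\alpha(t)\}$ satisfies
\[
\dot W_\alpha=i[H_\alpha(t),W_\alpha]-i\big[[H_\alpha(t),O],\chi_\alpha(t)\big\}.
\]
The first term preserves the norm. In the second, expand $H_\alpha$ in Majorana
monomials. There are at most $C$ of them, and their coefficients are at most one
in modulus. The Leibniz rule gives, for $t\ge0$,
\[
\|W_\alpha(t)\|\le\|W_\alpha(0)\|
+C\int_0^tds\sum_{\alpha':\,{\rm dist}(\alpha,\alpha')\le r}\|W_{\alpha'}(s)\| .
\]
Negative times are treated in the same way, and
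$\sum_\alpha\|W_\alpha(t)\|=D(O(-t))$. Summing over $\alpha$ and using Gronwall's
inequality gives (\ref{LR1}). Summing instead with the weights
$e^{{\rm dist}(\alpha,x)}$ gives
$\|W_\alpha(t)\|\le C\|O\|e^{C|t|-{\rm dist}(\alpha,x)}$. Combined with
$\|W_\alpha\|\le2\|O\|$, this yields (\ref{LR2}).

For $\Omega\ge1$ define
\begin{equation}
b_j=\int w(t)\,c_j(t)\,dt,\qquad
w(t)=w_0\left(\frac{\sin\Omega t}{\Omega t}\right)^4e^{-t^2/(1+\beta)},
\end{equation}
where $w_0$ is fixed by $\int w=1$. Both $w_0/\Omega$ and
$\Omega\int|t|\,w(t)\,dt$ are bounded by absolute constants. Since
$\|c_j(t)-c_j\|\le2|t|$, I can fix $\Omega$, depending only on $\rho$, so that
\begin{equation}\label{close}
\|b_j-c_j\|\le\rho/4 .
\end{equation}
The function $w$ is entire, and a shift of the contour gives
\[
\tilde b_j\equiv e^{\beta H}b_je^{-\beta H}=\int w(t+i\beta)\,c_j(t)\,dt .
\]
The inequality $|\sin\zeta/\zeta|\le e^{|{\rm Im}\,\zeta|}$ shows that
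$|w(t+i\beta)|\le Ke^{-t^2/(1+\beta)}$. Moreover,
$\int e^{C|t|-t^2/(1+\beta)}dt\le K$. Hence (\ref{LR1}) gives, for every even
operator $O$,
\begin{equation}\label{bbounds}
\|b_j\|_*\le K,\qquad\|\tilde b_j\|_*\le K,\qquad
\sum_j\|[O,b_j]\|\le\int w(t)D(O(-t))\,dt\le KD(O).
\end{equation}

Let $\varphi(s)=\max(s,\rho/2)$, and define the number-conserving operators
\begin{equation}
A=\frac1M\sum_j\tilde b_jc_j^\dagger,\qquad
B=\varphi(\hat N/M)+\frac1M\sum_jc_j^\dagger(b_j-c_j),\qquad R=AB^{-1}.
\end{equation}
By (\ref{close}), $B$ is invertible and $\|B^{-1}\|\le4/\rho$. The function
$\varphi$ is 1-Lipschitz, so $\|[\varphi(\hat N/M),c_j]\|\le1/M$ and
$D(\varphi(\hat N/M))\le4$. It follows from (\ref{bbounds}) that $\|A\|_*$,
$\|B^{-1}\|_*$ and $\|R\|_*$ are at most $K$.

Take $n$ in the range (\ref{crude}) and a number-conserving operator $O$.
Cyclicity of the trace and $b_je^{-\beta H}=e^{-\beta H}\tilde b_j$ give the
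exact identity
\begin{equation}\label{exact}
\frac{Z_{n+1}}M\sum_j\av{c_j^\dagger Ob_j}_{n+1}=Z_n\av{AO}_n .
\end{equation}
On $(n+1)$-particle states, $M^{-1}\sum_jc_j^\dagger b_j=B$. By (\ref{bbounds}),
the left side of (\ref{exact}) therefore differs from $Z_{n+1}\av{BO}_{n+1}$ by
at most $KZ_{n+1}D(O)/M$. Now put $O=B^{-1}Y$, where $Y$ is any number-conserving
operator, and define
\[
S=zR-1,\qquad\|S\|_*\le K .
\]
Using (\ref{crude}), I obtain
\begin{eqnarray}
\Delta\big(p_n\av{Y}_n\big)&=&p_n\av{SY}_n+O\big(Kp_n\|Y\|_*/M\big)\label{T1}\\
&=&p_n\av{YS^\dagger}_n+O\big(Kp_n\|Y\|_*/M\big).\label{T2}
\end{eqnarray}
The second line is the complex conjugate of the first, applied to $Y^\dagger$.
Thus $R$ acts as an inverse fugacity, and $S$ measures its departure from the
grandcanonical value $1/z$.

\section{Canonical Fermi system}\label{can}

Starting from $Y=1$, apply (\ref{T1}) and (\ref{T2}) alternately. By
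(\ref{crude}), the finite differences of the errors keep the same order. For
$|n-N|\le\rho M/4$ the result is
\begin{eqnarray}
\Delta p_n/p_n&=&\av{S}_n+O(K/M),\label{d1}\\
\Delta^2p_n/p_n&=&\av{SS^\dagger}_n+O(K/M),\label{d2}\\
\Delta^4p_n/p_n&=&\av{S^2(S^2)^\dagger}_n+O(K/M)\ \ge\ -K/M .\label{d4}
\end{eqnarray}

I first derive the bound on the chemical potential. Put
$\lambda_n=p_{n+1}/p_n$. Since $\av{SS^\dagger}_n\ge|\av{S}_n|^2$,
Eqs.~(\ref{d1}) and (\ref{d2}) give
\[
\lambda_n(\lambda_{n+1}-\lambda_n)
=\frac{\Delta^2p_n}{p_n}-\left(\frac{\Delta p_n}{p_n}\right)^2\ge-\frac KM .
\]
By (\ref{crude}), this implies
\begin{equation}\label{semi}
\Delta^2G_n=-\log(\lambda_{n+1}/\lambda_n)\le K/M .
\end{equation}
For classical gases, an inequality of this kind is due to Ginibre
\cite{ginibre}.

Let $|n-N|\le\sqrt L+4$. By (\ref{crude}) and (\ref{surface}), we have
$G_n\le KL^{d-1}$. Summing (\ref{semi}) twice gives, for integers $k$ of either
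sign with $|k|\le\rho M/8$,
\[
0\le G_{n+k}\le G_n+k\,\Delta G_n+Kk^2/M .
\]
Choose $|k|=\lceil L^{d-1/2}\rceil$, with sign opposite to that of $\Delta G_n$.
Then
\begin{equation}\label{slope}
|\Delta G_n|\le\frac{G_n}{|k|}+\frac{K|k|}M\le K_1L^{-1/2}\equiv\delta ,
\end{equation}
where $K_1\ge1$ is a fixed constant of type $K$. The case $n=N$ is
Eq.~(\ref{A1}).

For the Fermi distribution, the fluctuations of $S$ must be small as well as its
mean. This is where (\ref{d4}) is used. I may assume $\delta\le1/2$. Put
$m=\lfloor1/\delta\rfloor$, so that $1/(2\delta)\le m\le\sqrt L$. By
(\ref{slope}), $p_n\le e^3p_N$ for $|n-N|\le m+4$. By (\ref{d4}), the sequence
\[
k\mapsto\Delta^2p_{N+k}+Kp_Nk^2/M
\]
is then convex for $|k|\le m$. Its value at $k=0$ is at most its average with
the symmetric weights $(m-|k|)/m^2$. The sum of the second differences
telescopes, and
\[
\Delta^2p_N\le\frac{p_{N+1+m}-2p_{N+1}+p_{N+1-m}}{m^2}+\frac{Kp_Nm^2}M
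\le\frac{Kp_N}L .
\]
The last step uses $m^2/M\le L^{1-d}\le1/L$. Equation (\ref{d2}) now gives
\begin{equation}
\av{SS^\dagger}_N\le K/L .
\end{equation}
Applying the Cauchy--Schwarz inequality in (\ref{T1}), I obtain for every
number-conserving $Y$
\begin{equation}\label{stable}
\left|\av{Y}_N-\frac{p_{N+1}}{p_N}\av{Y}_{N+1}\right|
\le K\left(\frac{\|Y\|}{\sqrt L}+\frac{\|Y\|_*}M\right).
\end{equation}

It remains to choose $Y$. From
$c_\omega e^{-\beta H}=e^{-\beta\omega}e^{-\beta H}c_\omega$ follows the detailed
balance relation
\[
p_{N+1}\,\nu^-_{N+1}(\omega)=e^{-\beta(\omega-\mu)}\,p_N\,\nu_N^+(\omega).
\]
Also, $(1-f)e^{-\beta(\omega-\mu)}=f$ and
$\nu_N^--f\cA_N=(1-f)\nu_N^--f\nu_N^+$. Therefore
\begin{equation}\label{PhiY}
\Phi_N(t)=\av{Y}_N-\frac{p_{N+1}}{p_N}\av{Y}_{N+1},\qquad
Y=c^\dagger c',\quad c'=\sum_\omega e^{-i\omega t}[1-f(\omega)]\,c_\omega .
\end{equation}
This identity holds for any value of $\mu$, provided the same value is used in
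$f$ and in $p_n$.

To estimate $c'$, use
$\tanh(\beta x/2)=(2/\beta)\int_0^\infty ds\,\sin(xs)/\sinh(\pi s/\beta)$. It
gives
\begin{equation}\label{cprime}
c'=\frac{c(t)}2-\frac1{2\beta}\int_0^\infty\frac{ds}{\sinh(\pi s/\beta)}
\int_{-s}^sds'\,e^{i\mu s'}\,O(t+s'),\qquad O=\mu c+[H,c].
\end{equation}
The operators $[H,c_j]$ are odd and local, so each anticommutes with the adjoints
of all but $C$ of the others. For $O_1=[H,c]$ this gives
\[
\|O_1\|^2\le\|O_1O_1^\dagger+O_1^\dagger O_1\|\le C\sum_j|u_j|^2=C .
\]
Hence $\|O\|\le|\mu|+C$. By (\ref{LR2}) and $\sum_j|u_j|\le\sqrt M$, we also have
\[
D(c(t))\le C\sqrt M(1+|t|)^d,\qquad D(O(t))\le C(1+|\mu|)\sqrt M(1+|t|)^d .
\]
Insert these bounds in (\ref{cprime}). The integrals
$\beta^{-1}\int_0^\infty ds\,s^{k+1}/\sinh(\pi s/\beta)$, $k=0,\dots,d$, are
constant multiples of $\beta^{k+1}$, and $\beta|\mu|$ is bounded by
(\ref{mubound}). Thus
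\[
\|Y\|\le K,\qquad\|Y\|_*\le K\sqrt M(1+|t|)^d .
\]
Since $M^{-1/2}\le L^{-1}$, Eqs.~(\ref{stable}) and (\ref{PhiY}) give
(\ref{A2}). This completes the proof of (A).

\section{Systems with the largest corrections}\label{worst}

Equation (\ref{slope}) indicates what an extremal system must look like. The
function $G_n$ should fall by about $L^{d-1}$ over a range of about $L^{d-1/2}$
particles. This calls for two phases with a finite surface tension whose
densities differ by only $L^{-1/2}$.

Take open boundaries and three orbitals per site. Put
\[
\tau_{x,i}=2c_{x,i}^\dagger c_{x,i}-1,\qquad s_x=\tau_{x,1}\tau_{x,2},\qquad
\varepsilon_x=\|x\|_\infty^{-1/2},
\]
and let
\begin{equation}\label{model}
H=-\sum_{\langle xy\rangle}s_xs_y-\sum_x\varepsilon_x\,s_x\,\tau_{x,3}.
\end{equation}
The first sum runs over nearest neighbours. This Hamiltonian has the form
(\ref{H}), with $r=1$ and $J=2d+1$.

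Consider the grandcanonical ensemble at zero chemical potential. In this section
$p_n$ refers to that ensemble. Summing over $\tau_{x,3}$ gives a factor that does
not depend on $s_x$. Hence the spins $s_x$ form an Ising model with free
boundaries. Given the spins, the variables $Q_x=\sum_i\tau_{x,i}$ are independent
and satisfy $|Q_x|\le3$. Their means are $\theta_xs_x$, with
$\theta_x=\tanh(\beta\varepsilon_x)$.

The total $Q=\sum_xQ_x=2\hat N-M$ has mean zero, by the symmetry of the Ising
model. For even $L$, the grandcanonical chemical potential that belongs to
$N_0=M/2$ is therefore zero. By monotonicity,
\begin{equation}\label{sign}
\mu\ge0\qquad\text{for every }N\ge N_0 .
\end{equation}

I need a surface-order estimate of a known type \cite{schonmann}, and I include
its short proof. Let $\eta=1/(64d)$. For $\beta\ge\beta_0(d)$, with probability at
least $1-e^{-\eta L^{d-1}/2}$, the spins are constant outside a set $U$ of at
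most $\eta L^d$ sites.

Call a bond broken if its two spins differ, and call two bonds adjacent if they
lie on a common unit square. The contours $\gamma$ are the connected components
of the set of broken bonds. Every unit square contains an even number of bonds of
each contour, and the unit squares generate all cycles of the box. So $\gamma$ is
the edge boundary of a set $V_\gamma$, which I choose with $|V_\gamma|\le L^d/2$.
The spins are constant outside $U=\bigcup_\gamma V_\gamma$. The
edge-isoperimetric inequality for the box \cite{bl} gives
$|\gamma|\ge|V_\gamma|^{1-1/d}$. Hence $|V_\gamma|\le L|\gamma|$ and
$|V_\gamma|\le|\gamma|^2$.

By Peierls' flipping argument, given distinct contours $\gamma_1,\dots,\gamma_k$
all occur with probability at most $\prod_ie^{-2\beta|\gamma_i|}$. Therefore
\[
\av{e^{|U|/L}}\le\prod_\gamma\left[1+e^{-2\beta|\gamma|}
\big(e^{|V_\gamma|/L}-1\big)\right]
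\le\exp\Big(\frac1L\sum_\gamma|\gamma|^2e^{-(2\beta-1)|\gamma|}\Big),
\]
where $\gamma$ runs over all possible contours. There are at most $L^dC^k$
contours with $k$ bonds, where $C$ depends only on $d$. For large $\beta$ the
right side is thus at most $e^{\eta L^{d-1}/2}$, and Markov's inequality proves
the estimate.

Fix such a $\beta$, let $L$ be large, and put $W=\beta L^{d-1/2}$. Then
$\sum_x\theta_x\ge W/2$. Since $\sum_x\varepsilon_x^2\le dL^{d-1}$, the
Cauchy--Schwarz inequality gives
\[
\sum_x\theta_x\le\sqrt d\,W,\qquad
\sum_{x\in U}\theta_x\le\sqrt{d\eta}\,W=W/8\quad\text{if }|U|\le\eta L^d .
\]
Outside the exceptional event, therefore,
\[
W/4\le\Big|\sum_x\theta_xs_x\Big|\le\sqrt d\,W ,
\]
and the two signs of the sum are equally likely. Given the spins, Hoeffding's
inequality \cite{hoeffding} shows that $|Q-\sum_x\theta_xs_x|\ge W/8$ has
probability at most $2e^{-\beta^2L^{d-1}/1152}$.

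It follows that $p_{N_0}\le3e^{-\kappa_1L^{d-1}}$ for some $\kappa_1>0$. It also
follows that $0<Q\le2\sqrt d\,W$ has probability at least $1/3$. So there is an
$N_1$ with
\begin{equation}\label{peak}
N_0<N_1\le N_0+\sqrt d\,W,\qquad p_{N_1}\ge\frac1{3M},\qquad
\log\frac{p_{N_1}}{p_{N_0}}\ge\frac{\kappa_1}2L^{d-1}.
\end{equation}
At least one step $N\to N+1$ between $N_0$ and $N_1$ must then have
\[
-\beta\mu_N=\log(p_{N+1}/p_N)\ge\kappa L^{-1/2},
\]
with $\kappa>0$ independent of $L$. By (\ref{sign}),
$\beta(\mu-\mu_N)\ge\kappa L^{-1/2}$. This is the first part of (B).

For the second part, let $Y_j$ be the operator in (\ref{PhiY}) for $c=c_j$, $t=0$
and zero chemical potential. Put $y_n=M^{-1}\sum_j\av{Y_j}_n$. The Hamiltonian
(\ref{model}) is diagonal in the occupation numbers, and removing one particle
changes the energy by at most $2J$. Hence, for $n\ge N_0$,
\[
\tfrac12\left(1+e^{2\beta J}\right)^{-1}\le y_n\le1 .
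\]
The last inequality in (\ref{peak}) thus holds also for $p_ny_n$, with a smaller
$\kappa_1$. So there are $\kappa_2>0$, independent of $L$, and $N'\in[N_0,N_1)$
such that
\[
p_{N'+1}\,y_{N'+1}\ge\left(1+\kappa_2L^{-1/2}\right)p_{N'}\,y_{N'} .
\]
By (\ref{PhiY}), the average of $\Phi_{N'}(0)$ over the orbitals $c_j$, computed
at zero chemical potential, is at most $-\kappa_2y_{N'}L^{-1/2}$. By
(\ref{sign}), passing to the chemical potential that belongs to $N'$ can only
increase $f$. It therefore can only lower $\Phi_{N'}(0)$. After decreasing
$\kappa$, some orbital has $\Phi_{N'}(0)\le-\kappa L^{-1/2}$. This proves (B).

For (C), take two flat bands of energies $\pm J$, each with $V=L^d$ orbitals, and
let $N=V$. Particle-hole symmetry gives $\mu=0$. Counting the states by the
number $k$ of holes in the lower band,
\[
Z_N=e^{\beta JV}\sum_k\binom Vk^2e^{-2\beta Jk},\qquad
Z_{N+1}=e^{\beta J(V-1)}\sum_k\binom Vk\binom V{k+1}e^{-2\beta Jk}.
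\]
Since $\binom V{k+1}\le V\binom Vk$, we have $Z_{N+1}\le Ve^{-\beta J}Z_N$, that
is,
\begin{equation}
\beta(\mu_N-\mu)\ge\beta J-d\log L .
\end{equation}
This proves (C). At $\beta J=1+d\log L$ it also shows that the prefactor in
(\ref{A1}) must grow exponentially with $\beta J$.

\section{Conclusions}

I have determined the worst-case size of the two corrections proposed in
Ref.~\cite{anghel}, for all lattice Fermi systems with bounded, finite-range
interactions in $d\ge2$. At any fixed positive temperature, the corrections to
the chemical potential and to the Fermi distribution are at most of order
$N^{-1/(2d)}$. In these two respects the ensembles are always equivalent, even at
phase coexistence.

The exponent cannot be improved at low temperatures. The slowest convergence is
attained when two phases of almost equal density coexist. A correction that
survives the thermodynamic limit needs $k_BT$ of order $J/\log N$ or less, and an
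ideal band insulator shows one on that scale.

The optimality statements refer to the whole class (\ref{H}). A given
translation-invariant model, or a system at high temperature, may converge
faster. One-dimensional systems and interacting gases in the continuum are not
covered by the present proof.

\begin{thebibliography}{99}
\bibitem{anghel} D.-V. Anghel, cond-mat/0408019 (2004).
\bibitem{afg} D.-V. Anghel, O. Fefelov, and Y. M. Galperin, cond-mat/0504672 (2005).
\bibitem{sm} K. Sch\"onhammer and V. Meden, Am. J. Phys. {\bf 64}, 1168 (1996); cond-mat/9606018.
\bibitem{kash} V. Kashcheyevs, arXiv:1110.6264 (2011).
\bibitem{byd} H. Barghathi, J. Yu, and A. Del Maestro, Phys. Rev. Research {\bf 2}, 043206 (2020); arXiv:2007.15661.
\bibitem{wap} Z. Wang, F. F. Assaad, and F. Parisen Toldin, Phys. Rev. E {\bf 96}, 042131 (2017); arXiv:1706.01874.
\bibitem{lima} R. Lima, Commun. Math. Phys. {\bf 24}, 180 (1972).
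\bibitem{mamw} M. P. M\"uller, E. Adlam, Ll. Masanes, and N. Wiebe, Commun. Math. Phys. {\bf 340}, 499 (2015); arXiv:1312.7420.
\bibitem{bc} F. G. S. L. Brand\~ao and M. Cramer, arXiv:1502.03263 (2015).
\bibitem{tasaki} H. Tasaki, J. Stat. Phys. {\bf 172}, 905 (2018); arXiv:1609.06983.
\bibitem{ahkt} H. Araki, R. Haag, D. Kastler, and M. Takesaki, Commun. Math. Phys. {\bf 53}, 97 (1977).
\bibitem{georgii} H.-O. Georgii, {\em Canonical Gibbs Measures}, Lecture Notes in Mathematics 760 (Springer, Berlin, 1979).
\bibitem{bck} M. Biskup, L. Chayes, and R. Koteck\'y, Europhys. Lett. {\bf 60}, 21 (2002); J. Stat. Phys. {\bf 116}, 175 (2004); math-ph/0302031.
\bibitem{widom} B. Widom, J. Chem. Phys. {\bf 39}, 2808 (1963).
\bibitem{hastings} M. B. Hastings, Phys. Rev. B {\bf 69}, 104431 (2004).
\bibitem{ckg} C.-F. Chen, M. J. Kastoryano, and A. Gily\'en, arXiv:2311.09207 (2023).
\bibitem{lr} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28}, 251 (1972). For fermions see B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. {\bf 717}, 93 (2018).
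\bibitem{ginibre} J. Ginibre, Phys. Lett. A {\bf 24}, 223 (1967).
\bibitem{schonmann} R. H. Schonmann, Commun. Math. Phys. {\bf 112}, 409 (1987).
\bibitem{bl} B. Bollob\'as and I. Leader, Combinatorica {\bf 11}, 299 (1991).
\bibitem{hoeffding} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963).
\end{thebibliography}
\end{document}
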